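\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\bR{{\bf R}}
\newcommand\bC{{\bf C}}
\newcommand\SI{{\bf S}}
\newcommand\dev{{\bf dev}}
\newcommand\clo{{\rm Cl}}
\newcommand\eps{\epsilon}
\newcommand\gen[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[$(n-1)$-convexity and half-Hopf manifolds]
{Decomposition of real projective manifolds into an $(n-1)$-convex manifold and half-Hopf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi proved that a compact real projective $n$-manifold which is not $(n-1)$-convex contains a concave affine submanifold or a two-faced hypersurface. For $n\geq 3$ we determine the obstruction exactly: $(n-1)$-convexity fails if and only if the manifold is a Hopf manifold or contains a half-Hopf manifold, an explicit disk bundle over the circle with totally geodesic boundary. This gives a canonical decomposition with a single $(n-1)$-convex piece. We deduce that exactly two domains of the projective sphere have compact quotients that are not $(n-1)$-convex. In dimensions $3$, $7$ and $15$ we construct closed manifolds that are not $(n-1)$-convex and whose holonomy groups are not virtually cyclic.
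\end{abstract}
\maketitle

\section{Introduction}

A real projective structure on an $n$-manifold $M$ is described by an immersion $\dev$ of the universal cover into the sphere $\SI^n$ of rays of $V=\bR^{n+1}$, equivariant under a holonomy homomorphism $h:\pi_1(M)\to{\rm SL}_\pm(n+1,\bR)$. Throughout, $M$ is compact and connected, $n\geq3$, and the boundary of $M$ is empty or locally convex. Totally geodesic boundary is a special case.

Following Carri\`ere \cite{Car} and Choi \cite{Ch99}, we call $M$ {\em $(n-1)$-convex} if, for an $n$-simplex $T$ with a side $F$, every projective immersion $T-F^o\to M$ extends to $T$. Choi obtained $\pi$-annuli from the failure of convexity of surfaces of negative Euler characteristic \cite{Ch94}. The main theorem of \cite{Ch99} is the analogue in all dimensions: if $M$ is not $(n-1)$-convex, it contains a compact concave affine submanifold or a two-faced hypersurface. These objects are not classified there, and the converse is false. For example, a torus that is a quotient of an open half-space is convex, and a compact quotient of a closed half-space minus a boundary line is $(n-1)$-convex although it is concave affine.

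The sharpest later result that we know is three-dimensional \cite{Ch19}. Unless $M$ is a Hopf manifold, a concave affine piece with compressible boundary is or contains a toral $\pi$-submanifold, which is a solid torus or solid Klein bottle with concave boundary. The two-faced surfaces and the concave pieces with incompressible boundary remain in that decomposition.

We will replace all these objects, in every dimension $n\geq3$, by explicit ones. A {\em Hopf manifold} is a closed manifold that is a quotient of $\bR^n-\{0\}$ by a group of linear maps. Write vectors of $V$ as $(x_0,x_1,y)$ with $y\in\bR^{n-1}$, and let $e_0=[1,0,0]$. Let $A\in{\rm GL}(n-1,\bR)$ have spectral radius $\rho(A)<1$.

\begin{defn}\label{def:hh}
A {\em half-Hopf manifold} is a quotient $U/\gen c$ of one of two kinds.
\begin{itemize}
\item {\em Affine:} $U=\{x_0>0,\ x_1\geq0\}-\{e_0\}$ and
\[c(x_0,x_1,y)=(x_0,\lambda x_1,Ay+x_1b),\qquad 0<\lambda<1,\ b\in\bR^{n-1}.\]
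\item {\em Parabolic:} $U=(\{x_1>0\}\cup\{x_1=0,\ x_0>0\})-\{e_0\}$ and
\[c(x_0,x_1,y)=(x_0+x_1,x_1,Ay).\]
\end{itemize}
An affine one is {\em dominated} if $\lambda>\rho(A)$. In that case we choose the coordinates so that $b=0$.
\end{defn}

In both cases $c^k\to e_0$ locally uniformly on $U\cup\{e_0\}$, and $c$ maps a suitable small half-ellipsoid about $e_0$ into its relative interior. So $U/\gen c$ is an $(n-1)$-disk bundle over the circle with connected, totally geodesic boundary. The affine kind is the half-Hopf manifold of \cite{Ch19}.

\begin{thm}[Main]\label{thm:main}
Let $M$ be a compact connected real projective $n$-manifold, $n\geq3$, with empty or convex boundary. Then $M$ fails to be $(n-1)$-convex if and only if $M$ is a Hopf manifold or contains an embedded half-Hopf $n$-manifold.
\end{thm}

\begin{cor}\label{cor:dec}
Suppose that $M$ is neither a Hopf nor a half-Hopf manifold. Then its half-Hopf submanifolds are finite in number, mutually disjoint, and contained in its interior, and the affine ones are dominated. The complement of their interiors is a connected $(n-1)$-convex manifold.
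\end{cor}

The decomposition involves no choices and no splitting along two-faced hypersurfaces. The condition $n\geq3$ is necessary. Take $\bC^*/\gen\zeta$ with $|\zeta|<1$ and $\arg\zeta\notin\pi{\bf Q}$; a double cover unwinding the loop about the origin violates the conclusion of Theorem \ref{thm:main}.

One might hope for more, namely that a closed manifold which is not $(n-1)$-convex is always finitely covered by $\SI^{n-1}\times\SI^1$. For quotients of domains we obtain a complete classification. Let
\[\Omega_0=\SI^n-(K^+\cup K^-),\qquad K^+=\{y=0,\ x_1\leq0\},\quad K^-=\{x_0=0,\ x_1\geq0\}.\]
This is the complement of a half-circle and a disjoint $(n-1)$-hemisphere. Its cyclic quotients are among the manifolds constructed by Benoist \cite{Ben}; see also \cite{Ch22}.

\begin{thm}\label{thm:dom}
Let $M$ be a closed manifold that is the quotient of a domain $\Omega\subset\SI^n$, $n\geq3$, by a free and properly discontinuous projective action. Then $M$ fails to be $(n-1)$-convex if and only if $\Omega$ is projectively equivalent to $\bR^n-\{0\}$ or to $\Omega_0$.
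\end{thm}

In general the hope is false, and neither kind in Definition \ref{def:hh} can be omitted even for closed manifolds.

\begin{thm}\label{thm:ex}
Let $n=3$, $7$ or $15$. For each of the two kinds, there is a closed real projective $n$-manifold that contains a half-Hopf manifold of that kind and whose holonomy group is not virtually cyclic.
\end{thm}

We do not decide whether such examples exist in the other dimensions.

Crescents, their overlap classes, and their construction by pulling back a simplex are due to Choi \cite{Ch94,Ch99}. The pull-back method goes back to Fried \cite{Fr} and Carri\`ere \cite{Car}. We prove the versions that we need. The plan is as follows.
\begin{itemize}
\item[(i)] The failure of $(n-1)$-convexity gives a half-ball with ideal points only inside its flat face. Pulling it back gives a crescent (Sections \ref{sec:cres} and \ref{sec:pull}).
\item[(ii)] Of two overlapping translates of the half-ball, one is much smaller than the other, with finitely many exceptions. This forces the stabilizer of an overlap class to be virtually cyclic. It is the principal new step (Proposition \ref{prop:cyc}).
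\item[(iii)] Cocompactness of the cyclic group determines the shape of the class (Sections \ref{sec:bih} and \ref{sec:hem}).
\end{itemize}
Section \ref{sec:main} proves the Main theorem and Corollary \ref{cor:dec}. Sections \ref{sec:dom} and \ref{sec:ex} prove Theorems \ref{thm:dom} and \ref{thm:ex}. A lemma of linear algebra is left to the Appendix.

\section{Domes and crescents in the universal cover}\label{sec:cres}

This section introduces the two kinds of convex sets that we use, and describes how crescents meet.

A subset of $\SI^n$ is {\em convex} if the union of its open rays is convex. An open hemisphere is an affine space. We write $C^o$ and $\clo(C)$ for the interior and closure, and $\gamma z$ for $h(\gamma)z$.

Attach an open collar to $M$ and extend the projective structure over it (the thickening of \cite{CEG}). Let $X\subset X^+$ be the universal covers of $M$ and of the thickened manifold. The deck group acts freely and properly discontinuously on $X^+$, and cocompactly on the closed subset $X$. A {\em tiny ball} is a relatively compact open subset of $X^+$ that develops homeomorphically onto a round ball of radius less than $\pi/2$.

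A {\em lift} of $C\subset\SI^n$ is a continuous map $s:C\to X^+$ with $\dev\circ s={\rm id}$. We use the following elementary facts freely.
\begin{itemize}
\item[(L1)] Two lifts of a connected set that agree at one point are equal. So if the images of lifts of two convex sets meet, the lifts agree on the whole intersection.
\item[(L2)] Let $s$ lift a convex set $C$, and let $z\in\clo(C)$. Either $s$ agrees near $z$ with a local inverse of $\dev$, or $s(z_i)$ leaves every compact set whenever $z_i\to z$. We call $z$ {\em regular} or {\em ideal} accordingly. The ideal points form a closed set. The lift extends to the regular points, and its image is then $\clo(s(C))$.
\item[(L3)] A section of a local homeomorphism of manifolds over a compact set extends to a neighborhood.
\item[(L4)] If a connected boundaryless totally geodesic hypersurface in $X$ meets $\partial X$, then it lies in $\partial X$, and along it $X$ is locally a half-space.
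\end{itemize}
Here (L2) follows by applying (L1) to $C$ and a tiny ball, and (L4) follows by considering supporting hyperplanes.

\begin{defn}
Let $N$ be a compact convex set with nonempty interior, $u$ a nonzero linear form, and $T=N\cap\{u\geq0\}$. A {\em dome} $(T,E,s)$ is a lift $s$ of $T^o$ whose ideal set $E$ is nonempty and contained in $N^o\cap\{u=0\}$. Its {\em cap} is $\Delta=\partial N\cap\{u\geq0\}$. Thus $s$ is defined on $T-E$, and $s(\Delta)$ is compact.
\end{defn}

A dome in $X$ for which $E$ is a single point clearly violates $(n-1)$-convexity. Conversely:

\begin{lem}\label{lem:dome}
If $M$ is not $(n-1)$-convex, then $X$ contains a dome such that either
\begin{itemize}
\item[(a)] $E$ is a single point, or
\item[(b)] there are points $q_i\in T-E$ converging to a point of $E$, with $u(q_i)=0$ and $s(q_i)\in\partial X$.
\end{itemize}
\end{lem}
\begin{proof}
A non-extendable immersion gives a lift $s$ of the interior of a simplex whose ideal set $E$ is a nonempty compact subset of the interior of one side $F$. Choose affine coordinates $(y,t)$ so that $F\subset\{t=0\}$ and the simplex lies in $\{t\leq0\}$. Let $F'\subset F^o$ be compact and convex, with $E$ in its relative interior. For small $\eps$, the set $N=F'\times[-\eps,\eps]$ and $u=-t$ define a dome.

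The component of $F^o-E$ containing $\partial F'$ accumulates on $E$. So if $s(\partial F')$ meets $\partial X$, then (b) holds by (L4).

Otherwise, for $y\in F'$ let $\psi(y)$ be the supremum of the $t\in[0,\eps]$ such that $s$ continues along $\{y\}\times[-\eps,t)$ with values in $X^o$. By (L3), $\psi$ is lower semicontinuous, and these continuations form a lift of $\{-\eps\leq t<\psi(y)\}$. We have $\psi=0$ on $E$ and $\psi>0$ on $\partial F'$. Hence, for a small linear function $\xi$, the minimum $\mu(\xi)$ of $\psi-\xi$ is attained only at interior points where $\psi<\eps$. The function $\mu$ is concave, so we can choose $\xi$ to be a point of differentiability. Then the minimum is attained at a single point $y_0$.

Near $x=(y_0,\psi(y_0))$, the set $\{t\leq\xi(y)+\mu(\xi)\}-\{x\}$ lifts into $X^o$. If $x$ were regular, its lift would lie in $\partial X$ by the definition of $\psi$, contrary to (L4). A small half-ball about $x$ therefore satisfies (a).
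\end{proof}

{\em From here to the end of Section \ref{sec:hem}, we assume that $M$ is not $(n-1)$-convex.}

\begin{defn}
Let $f,u$ be nonzero linear forms that are independent or equal. A {\em crescent} $R\subset X$ is the image of a lift of $\{f>0,\ u>0\}$ for which some closed $(n-1)$-hemisphere $\alpha\subset\{f=0,\ u\geq0\}$ consists of ideal points. It is {\em bihedral} if $f,u$ are independent and {\em hemispheric} otherwise. We call $\alpha$ its {\em ideal side} and the great sphere $\partial\alpha$ its {\em ridge}, and we put $H(R)=\{f>0\}$.
\end{defn}

These are the interiors of the $n$-crescents of \cite{Ch99}. Both $f$ and $u$ vanish on the ridge. If $R$ meets a tiny ball $B$, then $\dev(B)$ misses $\alpha$, and convexity gives
\begin{equation}\label{eq:dip}
\dev(B\cap R)=\dev(B)\cap\{u>0\}.
\end{equation}
A {\em class} is a component of the union of all crescents.

\begin{lem}\label{lem:fin}
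The classes form a locally finite family. The stabilizer of a class $\Lambda$ acts cocompactly on $\clo(\Lambda)$.
\end{lem}
\begin{proof}
Let $B$ be a tiny ball of radius $r$. By \eqref{eq:dip}, a class that meets the concentric ball of radius $r/2$ contains a ball of radius $r/4$ in $B$. Classes are disjoint, so only finitely many do this. In particular a compact fundamental set for $X$ meets only finitely many translates of $\clo(\Lambda)$, which gives the second statement.
\end{proof}

\begin{lem}\label{lem:ovl}
If two crescents $R,R'$ meet, then $H(R)=H(R')$.
\end{lem}
\begin{proof}
A hemispheric crescent is an increasing union of bihedral ones with the same ideal side, so we may assume that both are bihedral. Use primes for the data of $R'$, and suppose that $f,f'$ are independent. The lifts agree on $C=\dev(R)\cap\dev(R')$. Hence $\alpha$ misses $\dev(R')$ and $\alpha'$ misses $\dev(R)$.

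It follows that the frontier of $C$ in $Q=\{u>0,\ u'>0\}$ lies in $\{f=f'=0\}$. This set has codimension two and does not separate $Q$, so $f,f'\geq0$ on $Q$. Thus $f$ and $f'$ are nonnegative combinations of $u$ and $u'$.

The two crescents therefore develop onto the preimages of two sectors of the $(u,u')$-plane, which intersect in the positive quadrant. Their union is bounded by $\alpha\cup\alpha'$, and the other side of each crescent lies in the other crescent or is ideal. So $R\cup R'$ is open and closed, and $\dev$ embeds $X$ as a domain with frontier $\alpha\cup\alpha'$.

For a dome we then have $E=T\cap(\alpha\cup\alpha')$. Let $x$ be an extreme point of the convex hull of $E$. Since $n\geq3$, $x$ is the midpoint of a short segment in $\alpha$ or $\alpha'$. One half of this segment lies in $T$, hence in $E$. So $u$ vanishes on the segment and both halves lie in $E$, a contradiction.
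\end{proof}

Each class $\Lambda$ thus has a well-defined hemisphere $H(\Lambda)$, on which its stabilizer acts by affine maps.

\begin{lem}\label{lem:hem}
If a point $p\in\clo(\Lambda)$ develops into $\partial H(\Lambda)$, then $\Lambda$ is a hemispheric crescent.
\end{lem}
\begin{proof}
Write $H=H(\Lambda)=\{f>0\}$, and let $B$ be a tiny ball centered at $p$. Take crescents $R_i\subset\Lambda$ containing points that tend to $p$, with images $\{f>0,\ u_i>0\}$. Normalize the $u_i$, and pass to a subsequence so that $u_i\to u$. Then $u(\dev(p))\geq0$, and by \eqref{eq:dip}
\begin{equation}\label{eq:half}
\dev(B)\cap\{u>0\}\subset\dev(B\cap\Lambda).
\end{equation}
The right side lies in $H$, and $\partial H$ passes through the center of $\dev(B)$. So $u$ is a positive multiple of $f$.

For large $i$ the $R_i$ have a common point, and their images exhaust $H$. They form a lift of $H$ with an ideal $(n-1)$-hemisphere. Its image is open and closed in $\dev^{-1}(H)$, so it equals $\Lambda$.
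\end{proof}

\section{$(n-1)$-convexity and the pull-back argument}\label{sec:pull}

We first pull a dome back to obtain a crescent, and then show that the group involved is virtually cyclic. We will need both steps in dimensions $n$ and $n-1$. So, in the next two propositions, $Y$ is a boundaryless $m$-manifold, $m\geq2$, with a local homeomorphism $\dev:Y\to\SI^m$. A group $G$ acts properly discontinuously on $Y$, and $\dev$ is equivariant under a projective representation $h$. Domes and crescents in $Y$ are defined as above.

\begin{prop}\label{prop:pull}
Let $(T,E,s)$ be a dome, let $\gamma_i\in G$ be distinct, and suppose that points $p_i\in\gamma_i^{-1}s(T-E)$ converge to $p\in Y$. Let $u_i$ be the form $u\circ h(\gamma_i)$, normalized to have norm one. After passing to a subsequence, $u_i\to u_\infty$, and there are a point $x\in E$ and a crescent $R$ with image $H(R)\cap\{u_\infty>0\}$ such that
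\begin{itemize}
\item[(a)] $\gamma_i\to x$ locally uniformly on $H(R)$;
\item[(b)] for each $q\in R$, we have $\gamma_iq\in s(T^o)$ for all large $i$.
\end{itemize}
\end{prop}
\begin{proof}
Let $B$ be any tiny ball. For large $i$, $\gamma_iB$ misses the compact set $s(\Delta)$. If $\gamma_iB$ meets $s(T-E)$, then by (L1) the convex set $\gamma_i\dev(B)\cap\{u\geq0\}$ meets $T$ and misses $\Delta$. Hence
\begin{equation}\label{eq:trap}
\gamma_i\dev(B)\cap\{u\geq0\}\subset T-\Delta,
\end{equation}
and $s$ maps this set into $\gamma_iB$.

Pass to a subsequence so that $u_i\to u_\infty$ and $h(\gamma_i)/\|h(\gamma_i)\|\to\tau\neq0$. Let $B$ be a tiny ball about $p$. As $u_\infty(\dev(p))\geq0$, there is $q_0\in B$ whose image $z_0$ satisfies $u_\infty(z_0)>0$ and $\tau z_0\neq0$. By \eqref{eq:trap}, $s(\gamma_iz_0)=\gamma_iq_0$ for large $i$. This sequence leaves every compact set, so $[\tau z_0]\in E$. Therefore $z_0$ lies in the open convex set
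\[C=\{z:\ u_\infty(z)>0,\ \tau z\neq0,\ [\tau z]\in N^o\}.\]

On a compact convex subset of $C$ containing $z_0$, the lift $\gamma_i^{-1}\circ s\circ\gamma_i$ is defined for large $i$. It sends $z_0$ to $q_0$, so it does not depend on $i$. We obtain a lift $r$ of $C$ such that, for each $z\in C$, $\gamma_ir(z)=s(\gamma_iz)\in s(T^o)$ for large $i$. As before, $[\tau z]\in E$ for all $z\in C$.

The rays $[\tau z]$ with $u_\infty(z)>0$ fill the sphere of the image of $\tau$, or an open hemisphere of it. If $\tau$ had rank at least two, this set would be connected and not contained in $N$. Its intersection with $N^o$ would then accumulate on $\partial N$, whereas it lies in the compact subset $E$ of $N^o$. So $\tau z=f(z)x$ for a linear form $f$ and a vector $x$ representing a point of $E$. Then $C=\{f>0,\ u_\infty>0\}$, and $\gamma_i\to x$ locally uniformly on $\{f>0\}$.

It remains to find the ideal side of $R=r(C)$. Let $f_0$ be a linear form positive on $N$, and put $\alpha_0=\{f_0=0,\ u\geq0\}$. Along a subsequence, the hemispheres $\gamma_i^{-1}\alpha_0$ converge to an $(m-1)$-hemisphere $\alpha\subset\{f=0,\ u_\infty\geq0\}$. Suppose that $z\in\alpha$ is regular for $r$, and let $B'$ be a tiny ball about $r(z)$. For large $i$, $\gamma_iB'$ meets $s(T^o)$ and $\gamma_i\dev(B')$ meets $\alpha_0$. Since $\alpha_0$ misses $T$, this contradicts \eqref{eq:trap}.
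\end{proof}

By a {\em contraction} we mean an affine automorphism whose linear part has spectral radius less than one.

\begin{prop}\label{prop:cyc}
In Proposition \ref{prop:pull}, suppose that $G$ preserves an open hemisphere $H\supset N$, and that $\dev$ is injective on $\bigcup_{\delta\in G}\delta R$. Then $G$ fixes $x$, and a subgroup of finite index is generated by a contraction of $H$.
\end{prop}
\begin{proof}
Consider any sequence in $G$ to which Proposition \ref{prop:pull} applies, with its limit $\tau=f(\cdot)x$. Write $H=\{f_0>0\}$. Since $H$ is invariant, $f_0\circ\tau=f_0(x)f$ is a positive multiple of $f_0$. So the subsequence converges on $H$ to a constant map, and its linear parts tend to zero.

Let $\chi:G\to\bR$ be the logarithm of the absolute value of the determinant of the linear part. We claim that, for each $a>0$, the set
\[\mathcal F_a=\{\delta\in G:\ |\chi(\delta)|\leq a,\ \delta s(T^o)\cap s(T^o)\neq\emptyset\}\]
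is finite. Regard $u$ as an affine function on $H$, and let $\delta\in\mathcal F_a$. Since $m\geq2$, there is a ray, starting at the image of a common point, along which neither $u$ nor $u\circ\delta^{-1}$ decreases. Follow it until it first reaches $\partial N\cup\delta\,\partial N$. The two lifts agree along this segment. Hence $\delta s(\Delta)$ or $\delta^{-1}s(\Delta)$ meets $s(T-E)$.

If $\mathcal F_a$ were infinite, we would thus find distinct $\delta_j$ with $|\chi(\delta_j)|\leq a$ such that $\delta_j^{-1}s(T-E)$ meets the compact set $s(\Delta)$. By the first paragraph, $\chi(\delta_j)\to-\infty$ along a subsequence. This proves the claim.

Now suppose that $|\chi(\delta)|\leq a$ and $\delta R\cap R\neq\emptyset$. By Proposition \ref{prop:pull}(b), $\gamma_i\delta\gamma_i^{-1}\in\mathcal F_a$ for all large $i$. Conjugation is injective, so there are at most $|\mathcal F_a|$ such elements $\delta$.

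If infinitely many elements had $|\chi|\leq a/2$, we could therefore choose three of them whose translates of $R$ are mutually disjoint. By injectivity of $\dev$, we would get three disjoint open half-spaces of $H$, which is impossible. So $\chi$ has finite kernel and discrete image.

For large $i$, $\gamma_i$ is a contraction, and it generates a subgroup of finite index. A power of it generates a normal subgroup, so $G$ fixes its unique fixed point in $H$. By Proposition \ref{prop:pull}(a), that point is $x$.
\end{proof}

We return to $X$, and fix a dome as in Lemma \ref{lem:dome}. Take $q_i\in T-E$ converging to a point of $E$; in case (b), take the given sequence. Choose deck transformations $\gamma_i$ so that $p_i=\gamma_i^{-1}s(q_i)$ stays in a compact set. Along a subsequence, Proposition \ref{prop:pull} with $Y=X^+$ gives a point $x\in E$ and a crescent $R\subset X$.

\begin{lem}\label{lem:class}
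After passing to a subsequence and replacing $\gamma_i$, $p_i$, $R$ by $\gamma_i\gamma_1^{-1}$, $\gamma_1p_i$, $\gamma_1R$, all $\gamma_i$ stabilize the class $\Lambda$ of $R$. With $H=H(\Lambda)$, one of the following holds:
\begin{itemize}
\item $x\in H$, all crescents of $\Lambda$ are bihedral, and $\dev(\clo(\Lambda))\subset H$;
\item $x\in\partial H$, and $\Lambda$ is a hemispheric crescent.
\end{itemize}
\end{lem}
\begin{proof}
Represent the points of $N$ by vectors with $f_0=1$, where $f_0$ is positive on $N$. Fix $z\in\dev(R)$, and let $z_i=\gamma_iz\in T^o$, so that $z_i\to x$. The ridge of $\gamma_iR$ spans a subspace of dimension $n-1\geq2$. So it contains a vector $v_i\neq0$ with $f_0(v_i)=0$ and $u(v_i)\geq0$. The ray $z_i+tv_i$, $t\geq0$, stays in $\dev(\gamma_iR)$ and leaves $T$ at a point $b_i\in\Delta$. Thus $s(b_i)\in\gamma_iR$.

By Lemma \ref{lem:fin}, only finitely many classes meet $s(\Delta)$. We may therefore assume that all $\gamma_iR$ lie in one class, and this gives the first statement.

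Write $H=\{f>0\}$. Then $f(v_i)=0$, so $0<f(b_i)=f(z_i)\to f(x)$. If $f(x)=0$, a limit of the points $s(b_i)$ develops into $\partial H$, and Lemma \ref{lem:hem} gives the second case. If $f(x)>0$, then $\Lambda$ contains no hemispheric crescent, since the resulting lift of $H$ would make $x$ regular for $s$. Lemma \ref{lem:hem} then gives the first case.
\end{proof}

We call a class {\em active} if it arises in this way. In the next two sections, $\Lambda$, $H$, $x$ are as in Lemma \ref{lem:class}, and $G$ is the stabilizer of $\Lambda$.

\section{Crescents that are bihedrons}\label{sec:bih}

Here we treat the case $x\in H$. We show that $\Lambda$ develops injectively, apply Proposition \ref{prop:cyc}, and then use the fact that a class cannot be enlarged. The last step rests on the following lemma, proved in the Appendix.

\begin{lem}\label{lem:lin}
Let $c$ be a linear contraction of $\bR^n$. Suppose that a closed convex set $K\neq\bR^n$ is the closed convex hull of $Z=\bigcup_{k\in{\bf Z}}c^kZ_0$, where $Z_0$ is a nonempty compact subset of $K^o$. Then $K=\{v\leq0\}$ for a linear form $v$, and $v\circ c=\lambda v$ with $\lambda>\rho(c|\ker v)$.
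\end{lem}

\begin{prop}\label{prop:bih}
Suppose that $x\in H$ and that $M$ is not a Hopf manifold. Then $\dev$ identifies $\clo(\Lambda)/G$ with an affine half-Hopf manifold, with $x=e_0$. It is dominated if $\clo(\Lambda)$ misses $\partial X$.
\end{prop}
\begin{proof}
{\em Step 1: we may assume that $N\subset H$.} If $E=\{x\}$, we shrink $N$ about $x$.

In case (b) of Lemma \ref{lem:dome}, take a tiny ball $B$ about $p$ with $\dev(B\cap X)$ convex. By \eqref{eq:trap}, this convex set contains $\dev(B)\cap\{u_i\geq0\}$. The point $p_i\in\partial X$ develops into $\{u_i=0\}$, so the two sets are equal. Thus $u_i=u_\infty$ for large $i$, and $\dev(\gamma_iR)=H\cap\{u>0\}$.

This crescent meets $s(T^o)$, and its ideal side is $\partial H\cap\{u\geq0\}$. Hence $\partial H\cap T\subset E$. But a hyperplane through a point of $E$ meets $\Delta$. So $T\subset H$, and we can trim the part of $N$ where $u<0$.

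{\em Step 2: $\dev$ is injective on $\Lambda$.} We work in the affine space $H$. Extend $s$ from $\Delta$ to a neighborhood $\Delta^+$ in $\partial N$. For $z\in N^o$ and a unit vector $w$, let $e(z,w)$ be the point where the ray $z+tw$ meets $\partial N$. There is a ball $N_0\subset N^o$ about $x$ such that $e(z,w)\in\Delta^+$ whenever $z\in N_0$ and $du(w)\geq0$.

For a crescent $R'\subset\Lambda$ with image $\{u'>0\}\subset H$, put
\[\Delta(R')=\{e(z,w):\ z\in N_0,\ u'(z)>0,\ du(w)\geq0,\ du'(w)\geq0\}.\]
This subset of $\Delta^+\cap\dev(R')$ is connected, because $n\geq3$. Say that $R'$ is {\em tied} if $s$ maps some point of $\Delta(R')$ into $R'$. It then maps all of $\Delta(R')$ into $R'$.

Any three linear forms on $\bR^n$, $n\geq3$, are simultaneously nonnegative on some unit vector. So if $\dev(R')\cap\dev(R'')$ meets $N_0$, then $\Delta(R')$ meets $\Delta(R'')$. If in addition $R'$ is tied, (L1) gives
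\begin{equation}\label{eq:tied}
R''\text{ is tied}\iff R'\cap R''\neq\emptyset.
\end{equation}

For large $i$, $\gamma_iR$ is tied: follow a ray from a point $z\in N_0\cap T^o$ with $s(z)\in\gamma_iR$. Any crescent $R'\subset\Lambda$ is joined to $R$ by a finite chain of overlapping crescents, and $\gamma_i\to x$ on $H$. By \eqref{eq:tied} and induction, $\gamma_iR'$ is tied for all large $i$.

Suppose that the images of two crescents $R',R''\subset\Lambda$ meet. For large $i$, both $\gamma_iR'$ and $\gamma_iR''$ are tied, and their images meet in $N_0$. By \eqref{eq:tied}, $R'$ meets $R''$. With (L1), this proves injectivity.

{\em Step 3: the closure of $\Lambda$.} By Proposition \ref{prop:cyc}, $G$ fixes $x$, which we now take as the origin of $H=\bR^n$. A linear contraction $c$ generates a subgroup of finite index. Being a union of open half-spaces, $\dev(\Lambda)$ has the form $H-K$, where $K$ is closed, convex and $c$-invariant. Let $r:H-K\to\Lambda$ be the inverse of $\dev$.

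No point $p'\in\clo(\Lambda)$ develops to $0$. Indeed, let $B$ be a tiny ball centered at such a point. As in \eqref{eq:half}, $\dev(B\cap\Lambda)$ contains an open half-ball centered at $0$. Two of its images under $1,c,c^2$ overlap. By Step 2, $c^jB$ meets $c^kB$ for some $j\neq k$, and (L1) gives $c^jp'=c^kp'$. This contradicts freeness.

Since $\clo(\Lambda)/\gen c$ is compact, it follows that
\[\dev:\clo(\Lambda)\to H-\{0\}\quad\text{is a proper map.}\]

Suppose that $K^o$ is empty, so that $K\subset\ker v$ for a nonzero linear form $v$. By properness, $r$ extends from each open half-space $\{\pm v>0\}$ to $\{\pm v\geq0\}-\{0\}$. As $H-K$ is connected, it meets $\ker v$. So the two extensions agree at one point of the connected set $\ker v-\{0\}$, and hence on all of it. We get a $c$-equivariant lift of $H-\{0\}$, whose image is open and closed. Then $M$ is a Hopf manifold, which we have excluded.

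Thus $K^o\neq\emptyset$, and $\partial K$ is locally a graph with $H-K$ on one side. By properness and (L1), $r$ extends to a homeomorphism $H-(K^o\cup\{0\})\to\clo(\Lambda)$.

{\em Step 4: $K$ is a half-space.} Suppose first that $r(z)\in\partial X$ for some $z\in\partial K-\{0\}$. Let $Q$ be a closed half-space that misses $K^o$ and has $z$ in its boundary. By (L4), $r(Q-\{0\})$ is open in $X$. It is also closed, so it equals $X$, and $K$ is a half-space.

Suppose next that $\clo(\Lambda)\subset X^o$. Apply (L3) over the compact manifold $(H-\{0\})/\gen c$. It extends $r$ equivariantly, with values in $X$, to a closed invariant neighborhood $\Omega$ of $H-(K^o\cup\{0\})$ in $H-\{0\}$. The complement of $\Omega$ in $H-\{0\}$ is contained in a set $Z=\bigcup_kc^kZ_0$, with $Z_0\subset K^o$ compact and nonempty.

Let $Q$ be any open half-space that misses $Z$. It misses $0\in\clo(Z)$, so it lies in $\Omega$. Its points at infinity are ideal for $r$, since $\Omega/\gen c$ is compact and the action on $X$ is proper. So $r(Q)$ is a crescent.

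We have $Q\not\subset K$. Otherwise $K$ would be a $c$-invariant half-space, and $c^{-k}Z_0$ would enter $Q$ for large $k$. Hence $r(Q)$ meets $\Lambda$ and so lies in $\Lambda$. That is, $Q$ misses $K$. This shows that $K$ is the closed convex hull of $Z$, and Lemma \ref{lem:lin} applies.

In both cases $\partial K$ is a $c$-invariant hyperplane, so it contains $0$, and $\clo(\Lambda)$ is a closed half-space minus the origin. This is contractible, so $G$ is torsion-free and hence infinite cyclic. One of its generators is a contraction. In the second case, domination follows from Lemma \ref{lem:lin}.
\end{proof}

\section{Crescents that are hemispheres}\label{sec:hem}

We now treat the case $x\in\partial H$, by applying Section \ref{sec:pull} inside $\partial H$. We will use the following computation. For $c(x_0,x_1,y)=(x_0+x_1,x_1,Ay)$ with $\rho(A)<1$, and any $a\in\bR$, the points $z_k=[k+a,-1,ky]$ satisfy
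\begin{equation}\label{eq:dyn}
z_k\to[1,0,y],\qquad c^kz_k=[a,-1,kA^ky]\to[a,-1,0].
\end{equation}

\begin{prop}\label{prop:hem}
If $x\in\partial H$, then $\dev$ identifies $\clo(\Lambda)/G$ with a parabolic half-Hopf manifold, with $x=e_0$.
\end{prop}
\begin{proof}
The class $\Lambda$ is the image of a lift of $H$. Let $O\subset\partial H$ be the open set of its regular boundary points. Then $\clo(\Lambda)$ is identified with $H\cup O$. The group $G$ acts freely, properly and cocompactly on $H\cup O$ and on $O$. Moreover, $O$ lies in the open $(n-1)$-hemisphere $P=\partial H-\alpha$, where $\alpha$ is an ideal side.

The lift of $H$ agrees with $s$ on $H\cap T^o$, so
\[(T\cap\partial H)-O=E\cap\partial H\ni x.\]
If $\partial H\neq\{u=0\}$, then $T'=T\cap\partial H$ is a dome in $O$. If $\partial H=\{u=0\}$, we obtain a dome $T'$ in $O$ by cutting $N\cap\partial H$ along a supporting hyperplane of $E$.

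Let $C\subset P$ be the convex hull of $O$. It is open in $\partial H$ and $G$-invariant. It contains $T\cap\partial H$, because each point of $E\cap\partial H$ lies on a segment of $\partial H\cap\{u=0\}$ with endpoints in $\Delta$.

Apply Proposition \ref{prop:pull} to $T'$ and $Y=O$, using cocompactness to find the sequence. We get elements $\delta_i\in G$ that converge, on an open hemisphere $P'$ of $\partial H$, to a point $x'\in T'\subset C$. Invariance of $C$ gives $P'\subset C\subset P$. So $C=P$, and $G$ preserves $P$.

After trimming the convex body that defines $T'$ so that it lies in $P$, we apply Proposition \ref{prop:cyc}. Thus $G$ fixes $x'$, and a contraction $c$ of $P$ generates a subgroup of finite index. The set $O/\gen c$ is compact and open in the connected manifold $(P-\{x'\})/\gen c$. Hence $O=P-\{x'\}$ and $x=x'$. As $H\cup O$ is contractible, $G$ is torsion-free, and we may take $G=\gen c$.

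Let $W$ be the span of $\partial P$. Scale $c$ so that its eigenvalue at $x$ is $1$; then $\rho(c|W)<1$. On the plane $V/W$, the map $c$ preserves the open half-plane that is the image of $H$. If it were diagonalizable there, it would preserve a ray in this half-plane. The preimage of that ray is a copy of $\bR^{n-1}$, closed in $H\cup O$, on which $\gen c$ would act properly and cocompactly. This is impossible, since $\bR^{n-1}$ has one end.

So $c$ is a nontrivial unipotent on $V/W$, and $W$ has a $c$-invariant complement. In suitable coordinates, $x=e_0$, $P=\{x_1=0,\ x_0>0\}$ and $c(x_0,x_1,y)=(x_0+x_1,x_1,Ay)$. By \eqref{eq:dyn}, properness on $H\cup O$ excludes $H=\{x_1<0\}$. Hence $H=\{x_1>0\}$.
\end{proof}

\section{The proofs of the Main theorem and Corollary \ref{cor:dec}}\label{sec:main}

It remains to show that the pieces found above embed in $M$, and that there are no others.

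\begin{proof}[Proof of Theorem \ref{thm:main}]
A Hopf manifold has a dome with $E=\{0\}$. Suppose that $M$ contains $U/\gen c$. Since $c$ has infinite order, each component of the preimage in $X$ is a closed copy of $U$. It contains a dome with $E=\{e_0\}$. In both cases $M$ is not $(n-1)$-convex.

Conversely, suppose that $M$ is neither $(n-1)$-convex nor a Hopf manifold. There is an active class, and its translates are active. By Propositions \ref{prop:bih} and \ref{prop:hem}, it suffices to show that distinct active classes $\Lambda,\Lambda'$ have disjoint closures.

If not, their boundaries are tangent at a common point. These boundaries are closed connected totally geodesic hypersurfaces, so they coincide. Then $\clo(\Lambda)\cup\clo(\Lambda')$ is open and closed, and equals $X$. The two classes thus have the same stabilizer, the same contracting generator $c$, the same point $e_0$, and the same ridge, spanning a subspace $W$.

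On the circle of rays of $V/W$, the ray of $e_0$ attracts from both sides. So $c$ is not unipotent there, both pieces are affine, and their ideal sides lie over the other eigenline. Hence $X$ develops homeomorphically onto an open hemisphere minus $e_0$. Thus $M$ is a Hopf manifold, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dec}]
Let $U\subset X$ cover a half-Hopf submanifold, with generator $c$. Its interior $U^o$ is a crescent. Carry out the construction before Lemma \ref{lem:class} with a small dome in $U$ at $e_0$, with $q_i=c^iq$ for some $q\in T^o$, and with $\gamma_i=c^i$. The resulting crescent meets $U^o$. So $U^o$ lies in an active class $\Lambda$ with $x=e_0$.

Near $e_0$, both $U$ and $\clo(\Lambda)\supset U$ develop onto punctured half-balls, so they have the same boundary hyperplane. Also $H(U^o)=H(\Lambda)$. Therefore $U=\clo(\Lambda)$.

The half-Hopf submanifolds are thus exactly the images of the closures of the active classes. They are disjoint by the preceding proof, and finite in number by Lemma \ref{lem:fin}. If $\clo(\Lambda)$ met $\partial X$, it would be open and closed in $X$ by (L4), and $M$ would be a half-Hopf manifold. So they lie in the interior, and the affine ones are dominated by Proposition \ref{prop:bih}.

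The complement $M_0$ of their interiors is compact and has convex or empty boundary. It is connected, since each removed piece has connected boundary. It is not a Hopf manifold, and it contains no half-Hopf manifold. By Theorem \ref{thm:main}, $M_0$ is $(n-1)$-convex.
\end{proof}

\section{Quotients of domains}\label{sec:dom}

We prove Theorem \ref{thm:dom} by showing that a domain has room for only finitely many translates of $U$.

Suppose that $K_1,K_2\subset\SI^n$ are disjoint compact $c$-invariant sets, that $c^k$ approaches $K_1$ locally uniformly off $K_2$, and that $c^{-k}$ approaches $K_2$ locally uniformly off $K_1$. Then $\gen c$ acts freely and properly on the complement of $K_1\cup K_2$. The action is also cocompact: if $Q$ is a compact neighborhood of $K_1$ that misses $K_2$, every orbit meets the compact set $\clo(Q-cQ)$.

Comparing the growth of coordinates, we can apply this to the pair $K^+,K^-$ when $c$ is affine and dominated. So $\Omega_0/\gen c$ is a closed connected manifold, and it contains $U/\gen c$. When $c$ is dominated or parabolic, we can also apply it to the pair $\{y=0\}$, $\{x_0=x_1=0\}$, whose complement we denote by $\Omega_1$.

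\begin{proof}[Proof of Theorem \ref{thm:dom}]
Both $\bR^n-\{0\}$ and $\Omega_0$ contain a dome with one ideal point.

Conversely, suppose that $M=\Omega/\Gamma$ is neither $(n-1)$-convex nor a Hopf manifold. Then $\Omega$ contains a set $U$ as in Definition \ref{def:hh}, with stabilizer $\gen c$, where $c$ is dominated or parabolic. Its translates are closed in $\Omega$ and are equal or disjoint. In particular their ideal sides and ridges miss $\Omega$.

{\em The parabolic case.} The interiors of the translates are disjoint open hemispheres, so there are at most two. Hence $\Omega/\gen c$ is compact. The domain $\Omega$ misses the fixed points $\pm e_0$, and by \eqref{eq:dyn} it misses all $[a,-1,0]$. So $\Omega\cap\{x_1\leq0\}$ is a nonempty open invariant subset of the connected set $\Omega_1\cap\{x_1\leq0\}$, with compact quotient. The two sets are therefore equal. But the second meets the ideal side $\{x_1=0,\ x_0\leq0\}$ of $U$. So this case does not occur.

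{\em The affine case.} Let $H=\{x_0>0\}$ and $W=\{x_0=x_1=0\}$. We first note that
\begin{equation}\label{eq:slice}
\{y:\ [1,t,y]\notin\Omega\}\text{ is bounded for each }t\in\bR.
\end{equation}
Indeed, if $|y_i|\to\infty$, there are $k_i\to\infty$ such that $c^{k_i}[1,t,y_i]$ subconverges to a point $[1,0,y]\in U$ with $y\neq0$.

Let $U'$ be a translate of $U$, with corresponding $H'$ and $W'$. If $W\cap W'=0$, then $W'$ maps onto $V/W$, and the ridge of $U'$ meets $U$. This is impossible. So $W\cap W'\neq0$, and \eqref{eq:slice} shows that the ridge of $U'$ misses $H$. It therefore lies in $\partial H$. By symmetry, the ridge of $U$ lies in $\partial H'$. Consequently, $\partial H\neq\partial H'$ implies $W=W'$.

Suppose that $\partial H\neq\partial H'$, and let $a,a'\in V/W$ represent the two ideal sides. Let $U$ orient $V/W$ by requiring that the image of $H$ be $\{\det(a,\cdot)>0\}$, and similarly for $U'$. By \eqref{eq:slice}, $a'$ lies outside the image of $H$, and $a$ lies outside the image of $H'$. So the two orientations are opposite.

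It follows that at most two hyperplanes $\partial H'$ occur. Each bounds two hemispheres, and each hemisphere contains at most two disjoint half-spaces. So $U$ has at most eight translates, and $\Omega/\gen c$ is compact.

We know that $\Omega$ misses $K^-$ and $\pm e_0$. Suppose that it contains a point $[a,-1,0]$. For any $y$, the points $z_k=[a,-1,\lambda^{-k}A^ky]$ converge to it, and $c^{-k}z_k\to[0,-1,y]$. By properness, $\Omega$ then misses all of $\partial H$. So $\Omega\subset H-\{e_0\}$, with equality by compactness of the quotient, and $M$ is a Hopf manifold. This was excluded. Hence $\Omega\subset\Omega_0$, again with equality by compactness.
\end{proof}

\section{Examples in dimensions $3$, $7$ and $15$}\label{sec:ex}

To prove Theorem \ref{thm:ex}, we attach a handle to a manifold with non-injective developing map, so as to create a closed geodesic with holonomy $c$. We then replace a neighborhood of this geodesic. The handle is a Schottky-type gluing, of the kind used by Kato \cite{Ka} and Nori \cite{No} in complex projective geometry. The replacement is an analogue of Goldman's grafting \cite{Go}.

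Let $n=2d-1$ with $d\in\{2,4,8\}$. Identify $V$ with $\bC^d$, with coordinates $(x_0+ix_1,\ y_1+iy_2)$, where $y_1,y_2\in\bR^{d-1}$. Let
\[Q=\{z\in\bC^d:\ z_1^2+\dots+z_d^2=1\}.\]
We use the following result of Kobayashi and Yoshino \cite{KY}: for these $d$, there is a discrete subgroup $\Gamma_0\subset{\rm O}(d,\bC)$ acting freely, properly discontinuously and cocompactly on $Q$. For $d=2$ and $4$ this is classical, as $Q$ is $\bC^*$ or ${\rm SL}(2,\bC)$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
{\em Step 1: the initial manifold.} The map $Q\times\SI^1\to\SI^n$, $(z,\zeta)\mapsto[\zeta z]$, is a $\Gamma_0$-equivariant double covering of an open set. It makes $M_1=(Q/\Gamma_0)\times\SI^1$ a closed projective manifold.

Let $S=Q\cap\bR^d$. The disjoint spheres $S\times\{1\}$ and $S\times\{-1\}$ both develop homeomorphically onto $\Sigma=\{x_1=0,\ y_2=0\}$. They are joined by the arc $t\mapsto((1,0,\dots,0),e^{it})$, $0\leq t\leq\pi$, which develops onto $\{y=0,\ x_1\geq0\}$. The finitely generated linear group $\Gamma_0$ is residually finite. Passing to a subgroup of finite index, we may assume that a neighborhood of the two spheres and the arc embeds in $M_1$.

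{\em Step 2: the handle.} Take $\lambda=1/2$ for the affine kind and $\lambda=1$ for the parabolic kind. For large $k$, put
\[c(x_0,x_1,y_1,y_2)=(x_0+k^2x_1,\ \lambda x_1,\ k^2y_2,\ k^{-4}y_1).\]
The block $A$ acting on $y=(y_1,y_2)$ satisfies $A^2=k^{-2}{\rm I}$. So it multiplies a suitable Euclidean norm $\|\cdot\|$ by $\beta=1/k<\lambda$. Define
\[\mathcal T_1=\{k|(x_1,y_2)|\leq|(x_0,y_1)|\},\qquad\mathcal T_0=c(\SI^n-\mathcal T_1^o).\]
On $\mathcal T_0$ we have $(k^2-k)|(x_1,y_2)|\leq2|(x_0,y_1)|$. So both sets are tubular neighborhoods of great $(d-1)$-spheres, and both lie as close to $\Sigma$ as we wish.

Lift $\mathcal T_0$ near $S\times\{1\}$ and $\mathcal T_1$ near $S\times\{-1\}$. Remove their interiors from $M_1$, and identify the two boundaries by $c$. Since $c$ takes the outside of $\mathcal T_1$ to the inside of $\mathcal T_0$, the result is a closed projective manifold $M_2$.

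Our arc enters the lift of $\mathcal T_1$ at $q=[-k,1,0,0]$, and it leaves the lift of $\mathcal T_0$ at $cq=[k^2-k,\lambda,0,0]$. The subarc from $cq$ to $q$ closes up to a simple closed geodesic $\ell\subset M_2$ with holonomy $c$.

{\em Step 3: the replacement.} After a linear change of $(x_0,x_1)$, the map $c$ has the form in Definition \ref{def:hh}, with $b=0$ in the affine case. In the affine case, let $\theta>1$ satisfy $\lambda^\theta=\beta$, and put
\[L=\{x_0>0,\ x_1>0\},\quad\phi=\|y\|\,|x_0|^{\theta-1}|x_1|^{-\theta},\quad J=(\Omega_0\cap\{x_0\geq0\})/\gen c.\]
In the parabolic case, put
\[L=\{x_1>0\},\qquad\phi=\|y\|\,\beta^{-x_0/x_1}|x_1|^{-1},\qquad J=U/\gen c.\]
In both cases $J$ is compact and contains a half-Hopf manifold of the required kind. The function $\phi$ is invariant under $c$ and under the antipodal map. For small $\eps$, the set $(L\cap\{\phi\leq\eps\})/\gen c$ is projectively a tubular neighborhood of $\ell=\{\phi=0\}$ in $M_2$.

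Now consider $(\clo(-L)\cap\Omega_1)/\gen c$. By Section \ref{sec:dom}, it is a compact manifold, with two boundary components. One of them is $\partial J$: it is covered by $\{x_0=0,\ x_1<0,\ y\neq0\}$ in the affine case, and by $\{x_1=0,\ x_0>0,\ y\neq0\}$ in the parabolic case. The function $\phi$ extends continuously to this manifold, with values in $[0,\infty]$. It vanishes exactly on $\partial J$ and is infinite on the other boundary component.

The part $\{\phi\leq\eps\}$ lies on the side of $\partial J$ opposite to $J$. Attaching it to $J$ gives a compact projective manifold $J^+$ with boundary $\{\phi=\eps\}$. The antipodal map identifies $J^+-J$ with the punctured tubular neighborhood of $\ell$. Replacing that tubular neighborhood by $J^+$, we obtain a closed projective manifold $M\supset J$.

{\em Step 4: the holonomy.} We have removed only tubular neighborhoods of submanifolds of codimension at least two. So the holonomy group of $M$ contains conjugates of $\Gamma_0$ and of $c$, up to positive scalars. The infinite finitely generated linear group $\Gamma_0$ has an element of infinite order, and this element is complex linear. No nontrivial power of $c$ is conjugate to a complex linear map, since its eigenspace for the eigenvalue $1$ has real dimension one.

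The holonomy group thus has two elements of infinite order with no common nontrivial power. It is therefore not virtually cyclic.
\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:lin}}

Divide by the largest linear subspace whose translations preserve $K$. This subspace is $c$-invariant, and the hypotheses pass to the quotient. For the first assertion, we may thus assume that $K\subset\bR^m$ contains no line, and we must show that $m=1$.

The closure $\bar K$ of $K$ in $\SI^m$ is a compact convex set, and it is the convex hull of the closure of $Z$. Since $Z\subset K^o$, every extreme point of $\bar K$ other than the origin is a limit of points $c^{-k_i}z_i$, with $z_i\in Z_0$ and $k_i\to\infty$.

Pass to a subsequence so that $z_i\to z$ and $c^{-k_i}/\|c^{-k_i}\|\to\pi$. By the Jordan form, the image $I$ of $\pi$ does not depend on the sequence. It is the real span of the eigenvectors at the ends of the longest Jordan blocks among the eigenvalues of $c^{-1}$ of largest modulus.

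The set $\pi(K)$ lies in the recession cone $C$ of $K$, which contains no line, and $\pi(K^o)$ is open in $I$. So $\pi z\neq0$, the limit point is the point at infinity in the direction $\pi z$, and $\pi z$ lies in the interior of $C\cap I$ relative to $I$. This point can be extreme only if $\dim I=1$, and it is then given by the ray $C\cap I$. Hence $\bar K$ has at most two extreme points, and $m=1$.

Returning to $\bR^n$, we see that $K$ is a half-space. As it is $c$-invariant, $K=\{v\leq0\}$ and $v\circ c=\lambda v$ with $\lambda>0$.

Suppose that $c|\ker v$ has an eigenvalue $\mu\in\bC$ with $|\mu|\geq\lambda$. Extend a corresponding eigenform on $\ker v$ to a complex-valued linear form $w$ on $\bR^n$, chosen real if $\mu$ is real. Then ${\rm Re}\,w$ does not vanish identically on $\ker v$, and $w\circ c=\mu w+\kappa v$ for some $\kappa$.

If $\mu\neq\lambda$, we add a multiple of $v$ to $w$ to make $\kappa=0$. Then $|w/v|$ does not increase under $c^{-1}$. If $\mu=\lambda$, we choose the sign of $w$ so that $\kappa\leq0$. Then
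\[(w/v)\circ c^{-1}=w/v-\kappa/\lambda\geq w/v.\]
In either case there is a constant $a$ with ${\rm Re}\,w/v\geq-a$ on $\bigcup_{k\geq0}c^{-k}Z_0$. Since $v<0$ there, ${\rm Re}\,w+av\leq0$ on this set. The rest of $Z$ is bounded. So ${\rm Re}\,w+av$ is bounded above on $K$, and in particular on $\ker v$. This is a contradiction. \qed

\end{document}
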